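\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[itemize]{leftmargin=*, noitemsep}
\setlist[enumerate]{leftmargin=*, noitemsep}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{co\text{-}NP}}
\newcommand{\scap}[1]{{\normalfont\textsc{#1}}}

\title{On the hardness of finding least-weight surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Normal surface theory obtains its surfaces by minimisation:
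a surface is isotoped until its weight, the number of times it meets the edges of a triangulation, is as small as possible.
We show that this minimisation is computationally intractable.

Our main result is a dichotomy for closed orientable irreducible $3$-manifolds $M$.
If $M$ is non-Haken, then every closed orientable surface in $M$ has least weight zero.
If $M$ is any fixed Haken manifold, such as the $3$-torus,
then it is $\NP$-hard to decide whether a given connected orientable surface in $M$ has least weight zero.
Equivalently, it is $\NP$-hard to decide whether the surface can be compressed to nothing,
or whether it is isotopic to surfaces of arbitrarily small area.
Unless $\mathrm{P}=\NP$, the least weight therefore cannot be approximated to within any factor in polynomial time.

Hardness persists for surfaces that cannot be compressed at all.
We prove that the least weight problem is $\NP$-complete for essential spheres in $3$-spheres with holes,
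and $\NP$-hard for one-sided incompressible surfaces in irreducible manifolds.
\end{abstract}

\section{Introduction}\label{sec:intro}

Since the work of Kneser \cite{Kneser29} and Haken \cite{Haken61},
the standard way to produce a useful surface in a triangulated $3$-manifold has been to minimise its \textbf{weight},
the number of points in which it meets the $1$-skeleton.
Least-weight surfaces drive the algorithms of Jaco and Oertel \cite{JacoOertel84} and of Jaco and Tollefson \cite{JacoTollefson95}.
Jaco and Rubinstein \cite{JacoRubinstein88} developed them into a theory of PL minimal surfaces,
parallel to the theory of least-area surfaces due to Meeks, Simon and Yau \cite{MeeksSimonYau82}
and to Freedman, Hass and Scott \cite{FreedmanHassScott83}.

Burton and He \cite{BurtonHe21} asked how hard it is to find normal surfaces.
They proved $\NP$-completeness for an algebraic abstraction of the search for normal spheres and discs,
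and for the detection of connected spanning central surfaces.
From the first result they concluded that a fast search would have to draw on geometry or topology, as well as on linear algebra.
Minimisation within an isotopy class is the oldest geometric idea available, so we ask how hard it is to carry out.

There are some grounds for optimism.
One dimension lower, a shortest curve in a given homotopy class on a surface can be found in polynomial time \cite{ColinErickson10}.
In dimension three, the least area of a spanning surface for a knot, with no restriction on its genus, can be found
by network flows or linear programming when the ambient manifold is orientable and has second Betti number zero \cite{Sullivan90,DunfieldHirani11}.
Whether an orientable surface in an orientable manifold admits a compression is a question in $\NP\cap\coNP$,
by work of Ivanov \cite{Ivanov08} and Lackenby \cite{Lackenby21,Lackenby26}.
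The known hardness results for area concern homology.
Agol, Hass and Thurston \cite{AgolHassThurston06} showed that least spanning area is $\NP$-hard in general manifolds,
where the difficulty lies in choosing a homology class;
and minimisation within a homology class is $\NP$-hard when the coefficients are $\Z/2$ \cite{ChambersEricksonNayyeri09,BorradaileMaxwellNayyeri20}.
As far as we know, no hardness result was previously available for a surface in a prescribed isotopy class.

Our main result, proved in section \ref{sec:vanishing}, is that even the simplest question about the minimum is hard.
Say that a surface \textbf{vanishes} if it can be isotoped to have weight zero.
This is a topological property: it does not depend on the triangulation,
and it holds exactly when the surface is isotopic to surfaces of arbitrarily small area.
For a closed orientable irreducible $3$-manifold $M$, Theorem \ref{thm:dichotomy} says the following.
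\begin{itemize}
\item If $M$ is non-Haken, then every closed orientable surface in $M$ vanishes.
\item If $M$ is Haken, then it is $\NP$-hard to decide whether a connected orientable surface in $M$ vanishes.
The manifold $M$ is fixed, and is not part of the input.
\end{itemize}
The first statement is elementary, and the second is the substance of the theorem.
It rules out every polynomial-time approximation of the least weight, unless $\mathrm{P}=\NP$.
It also separates two questions that look alike:
deciding whether a surface can be compressed once is in $\NP\cap\coNP$,
but deciding whether it can be compressed completely is $\NP$-hard.

The difficulty in the proof is that a surface may have infinitely many compressing discs, on both of its sides,
and that the outcome depends on which discs we use and in what order.
To show that a surface does not vanish, we must rule out all of these choices at once.
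We do this algebraically.
A vanishing surface gives rise to a homomorphism to a free group,
and we build a small tangle gadget that forces any such homomorphism to choose between two alternatives.

The surfaces in this reduction are compressible, so in section \ref{sec:essential} we turn to surfaces that are not.
The theory of least-weight surfaces works best under three hypotheses:
the surface is incompressible, the surface is two-sided, and the manifold is irreducible.
Theorem \ref{thm:dichotomy} shows that the problem becomes $\NP$-hard if we drop the first.
We show that the same happens if we drop either of the others.
For essential spheres the problem is $\NP$-complete (Theorem \ref{thm:spheres}),
and for one-sided incompressible surfaces it is $\NP$-hard (Theorem \ref{thm:oneSided}).
We do not settle the case in which all three hypotheses hold;
we return to it in section \ref{sec:discussion}.

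\section{Preliminaries}\label{sec:prelims}

All $3$-manifolds in this paper are compact, connected and orientable.
A \textbf{surface} in a $3$-manifold is a closed surface embedded in its interior, and isotopies are ambient.
Our triangulations are simplicial complexes,
so our hardness results also apply to the generalised triangulations used in \cite{BurtonHe21}.
As in that paper, graphs have \emph{nodes} and \emph{arcs}, while triangulations have vertices and edges.
We refer to \cite{Hempel76,Matveev07} for background on $3$-manifolds and normal surfaces.

Let $\T$ be a triangulation of $M$, and let $S$ be a surface that misses the vertices of $\T$ and is transverse to its edges.
The \textbf{weight} $w(S)$ is the number of points in which $S$ meets the edges.
The \textbf{least weight} $\omega(S)$ is the minimum of $w(S')$ over all such surfaces $S'$ that are isotopic to $S$.

The surface $S$ is \textbf{normal} if it meets each tetrahedron in elementary triangles and quadrilaterals.
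A normal surface is specified by its \textbf{normal coordinates}, which count the elementary discs of each type.
It is \textbf{central} if it meets each tetrahedron in at most one elementary disc.

\begin{problem}[\scap{Least weight}]\label{prbm:leastWeight}
\hspace{2em}
\begin{description}[nosep]
\item[\texttt{INSTANCE:}] A triangulation $\T$ of a $3$-manifold, a normal surface $S$ in $\T$, and an integer $W$.
\item[\texttt{QUESTION:}] Is $\omega(S)\leq W$?
\end{description}
\end{problem}

All of our reductions produce central surfaces, so none of them depends on large normal coordinates.
We have two sources of central surfaces.
First, a surface that misses the vertices, and meets each tetrahedron in a single plane section or not at all, is central.
Second, let $Z$ be a full subcomplex of $\T$, and let $f$ be the simplexwise linear function
that equals $1$ on the vertices of $Z$ and $0$ on the other vertices.
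Then $f^{-1}(1/2)$ is the frontier of a regular neighbourhood of $Z$;
it is central, and it meets precisely the edges with exactly one endpoint in $Z$.
Recall that after a barycentric subdivision, every subcomplex of the original triangulation is full,
and no tetrahedron has two edges in the original $1$-skeleton.

Given an embedded disc $D$ with $D\cap S=\partial D$ and with $\partial D$ two-sided in $S$,
we \textbf{compress} $S$ along $D$ by replacing an annular neighbourhood of $\partial D$ with two parallel copies of $D$.
The inverse operation attaches a \textbf{tube} along an arc.
Haken's \textbf{normalisation procedure} makes any surface normal (or empty) without increasing its weight,
using isotopies, compressions, and deletions of spheres that lie inside tetrahedra.

A surface is \textbf{incompressible} if the boundary of every such disc $D$ bounds a disc in the surface.
By the loop theorem, the components of an incompressible two-sided surface are $\pi_1$-injective.
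A $3$-manifold is \textbf{irreducible} if every sphere in it bounds a ball;
in that case, any finite union of disjoint spheres lies inside a single ball.
A closed irreducible $3$-manifold is \textbf{Haken} if it contains a connected orientable $\pi_1$-injective surface of positive genus.

Finally, we need three standard facts about free groups \cite{LyndonSchupp77}.
\begin{enumerate}[(F1)]
\item Subgroups of free groups are free.
In particular, the fundamental group of a closed orientable surface of positive genus does not embed in a free group.
\item Each non-trivial element of a free group lies in a unique maximal cyclic subgroup $C$.
If $gCg^{-1}\cap C$ is non-trivial, then $g\in C$.
\item (Nielsen) Given an epimorphism from a free group of rank $3$ to a free group of rank $2$,
there is a basis $g_1,g_2,g_3$ of the domain such that $g_1,g_2$ map to a basis and $g_3$ maps to the identity.
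\end{enumerate}

\section{Deciding whether a surface vanishes}\label{sec:vanishing}

In this section we fix a closed $3$-manifold $M$, and study the case $W=0$ of Problem \ref{prbm:leastWeight}.

\begin{problem}[\scap{Vanishing in $M$}]\label{prbm:vanishing}
\hspace{2em}
\begin{description}[nosep]
\item[\texttt{INSTANCE:}] A triangulation $\T$ of $M$, and an orientable normal surface $S$ in $\T$.
\item[\texttt{QUESTION:}] Is $\omega(S)=0$?
\end{description}
\end{problem}

We start by checking that the answer depends only on the pair $(M,S)$.
The arguments in the next lemma are classical; compare \cite{MeeksSimonYau82}.

\begin{lemma}\label{lem:equivalent}
Let $S$ be a surface in a closed $3$-manifold $M$.
For any triangulation of $M$ and any Riemannian metric on $M$, the following are equivalent.
\begin{enumerate}[(a)]
\item We have $\omega(S)=0$.
\item The surface $S$ lies in the interior of a handlebody embedded in $M$.
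\item Some sequence of compressions turns $S$ into a union of spheres that lies inside a ball.
\item The surface $S$ is isotopic to surfaces of arbitrarily small area.
\end{enumerate}
\end{lemma}

\begin{proof}
The complement of an open regular neighbourhood of the $1$-skeleton is a handlebody, so (a) implies (b).

Suppose $S$ lies in a handlebody $H$.
Since $H$ embeds in $\mathbb{R}^3$, the surface $S$ is two-sided.
Compress $S$ within $H$ until it is incompressible there.
By (F1), every component is now a sphere.
Handlebodies are irreducible, so these spheres lie inside a ball.
Thus (b) implies (c).

A surface inside a ball satisfies both (a) and (d), since we can shrink the ball into the interior of a tetrahedron.
Now suppose $S$ is obtained from $S'$ by attaching a tube along an arc.
Any isotopy of $S'$ carries this arc along with it.
After the isotopy, we can perturb the arc off the $1$-skeleton and make the tube as thin as we like,
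so that it contributes no weight and arbitrarily little area.
By induction on the number of compressions, (c) implies both (a) and (d).

Finally, assume (d), and take the triangulation to be smooth.
Choose a smooth family of diffeomorphisms $\varphi_z$ of $M$, each isotopic to the identity,
where $z$ ranges over a closed Euclidean ball and $z\mapsto\varphi_z(x)$ is a submersion for every $x\in M$.
By the coarea formula, the average number of points in which a surface $S'$ meets $\varphi_z(\T^{(1)})$
is at most $\kappa\cdot\mathrm{area}(S')$, where $\kappa$ does not depend on $S'$.
If $\mathrm{area}(S')<1/\kappa$, then some $\varphi_z^{-1}(S')$ misses the $1$-skeleton.
This gives (a).
\end{proof}

Our reduction is from \scap{3-satisfiability} \cite{GareyJohnson79}.
Consider a formula with clauses $C_1,\ldots,C_m$, each consisting of three \textbf{occurrences} of literals.
Two occurrences \textbf{conflict} if one is a variable and the other is its negation.
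The formula is satisfiable if and only if we can choose one occurrence from each clause so that no two chosen occurrences conflict.
Following Gabow, Maheshwari and Osterweil \cite{GabowMaheshwariOsterweil76},
we view such a choice as a path through a graph that avoids certain forbidden pairs of arcs.

The plan is as follows.
Let $F\subset M$ be a connected orientable $\pi_1$-injective surface of positive genus, with a collar $F\times[0,1]$.
If we drill a vertical arc out of the collar, then what remains is a handlebody.
We will instead drill out a knotted graph, which contains a path isotopic to a vertical arc whenever the formula is satisfiable.
The boundary of the drilled collar then vanishes.
For the converse we must deal with \emph{every} handlebody in $M$, whether or not it comes from a path.
This is the purpose of the following gadget.

\begin{construction}[Lock]\label{cons:lock}
Start with the braid $\sigma_1^3\sigma_3^3$ on four vertical strands.
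Join the second and third strands by a cap at the top, and by a cup at the bottom.
The four remaining ends make this a tangle $\tau$ in a ball $B$, which we call the \textbf{lock}.
\end{construction}

The lock has two strings.
One runs down the left column of crossings, through the cup, and up the right column.
The other runs up the left column, through the cap, and down the right column.
All six crossings are between different strings, so each string on its own is an unknotted arc in $B$.
Together, however, the strings are rigid in the following sense.

\begin{lemma}\label{lem:lock}
Every homomorphism from $\pi_1(B-\tau)$ to a free group has cyclic image.
\end{lemma}

\begin{proof}
We use an elementary ideal to obstruct maps onto a free group.
This technique is well known for exteriors of handlebodies; see \cite{McMillan75,BenedettiFrigerio13}.

Let $x_1,x_2,x_3,x_4$ be the standard meridians at the top of the braid, and put $P=x_1x_2$ and $Q=x_3x_4$.
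One crossing replaces a pair of adjacent meridians $(x,x')$ with $(xx'x^{-1},x)$.
It follows that the second and third meridians at the bottom of the braid are $Px_1P^{-1}$ and $Q^2x_4Q^{-2}$.
The cap and the cup therefore impose the relations
\[
x_2x_3=1, \qquad Px_1P^{-1}\cdot Q^2x_4Q^{-2}=1.
\]
Writing $y=x_2$, we have $x_1=Py^{-1}$, $x_3=y^{-1}$ and $x_4=yQ$.
Substituting and rearranging gives
\[
\pi_1(B-\tau)=\langle P,Q,y\mid r\rangle,
\qquad
r=(P^{-1}Q^2)\,y\,(P^{-2}Q)^{-1}\,y^{-1}.
\]
The abelianisation is free abelian on two generators $s$ and $t$, with $P\mapsto s$, $Q\mapsto s^{-1}$ and $y\mapsto t$.
In the ring $R=\Z[s^{\pm1},t^{\pm1}]$, the Fox derivatives \cite{CrowellFox63} of $r$ are
\[
\frac{\partial r}{\partial P}=s^{-2}\big(t(s+1)-s\big),
\qquad
\frac{\partial r}{\partial Q}=s^{-2}(s+1-t),
\qquad
\frac{\partial r}{\partial y}=s^{-3}(1-s^3).
\]
Let $J$ be the ideal of $R$ that they generate.
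By the chain rule, $J$ does not change if we differentiate with respect to a different basis of the free group on $P,Q,y$.

We claim that $J$ is not principal.
All three derivatives vanish modulo $3$ at $(s,t)=(1,-1)$, so $J\neq R$.
On the other hand, $s+1-t$ is irreducible and does not divide $1-s^3$,
so any common divisor of the three derivatives is a unit.
This proves the claim.

Now consider a homomorphism from $\pi_1(B-\tau)$ to a free group.
Its image is free by (F1), and has rank at most $2$ because the abelianisation is $\Z^2$.
Suppose the rank is $2$.
Then the homomorphism onto this image induces an isomorphism on abelianisations.
By (F3), the free group on $P,Q,y$ has a basis $g_1,g_2,g_3$ such that
$r$ is a product of conjugates of $g_3^{\pm1}$, and such that $g_3$ maps to $1\in R$.
For $i\in\{1,2\}$ and any word $u$, we have
\[
\frac{\partial(ug_3^{\pm1}u^{-1})}{\partial g_i}=(1-ug_3^{\pm1}u^{-1})\frac{\partial u}{\partial g_i},
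\]
which maps to $0$ in $R$.
Hence $\partial r/\partial g_1$ and $\partial r/\partial g_2$ are both zero in $R$, and $J$ is generated by $\partial r/\partial g_3$.
This contradicts the claim, so the image has rank at most $1$.
\end{proof}

We now assemble locks into a graph.
Assume that $M$ is Haken, and fix the collar $F\times[0,1]\subset M$ as above.
Also fix an annulus $A\subset F$ whose core is essential in $F$.
We refer to the second coordinate of the collar as \textbf{height}.

\begin{construction}[Formula surface]\label{cons:surface}
Given a formula with clauses $C_1,\ldots,C_m$, proceed as follows.
\begin{enumerate}[(1)]
\item Place nodes $v_0,\ldots,v_m$ in $A\times[0,1]$, with $v_j$ at height $j/m$.
For each $j\in\{1,\ldots,m\}$, join $v_{j-1}$ to $v_j$ by three arcs of increasing height, one for each occurrence in $C_j$.
Call the resulting embedded graph $G_0$.
\item For each pair of arcs $a,b$ whose occurrences conflict,
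choose two paths $\gamma,\gamma'$ from the interior of $a$ to the interior of $b$.
Choose them so that the loop formed by $\gamma$, $\gamma'$ and subarcs of $a$ and $b$ is homotopic to the core of $A$.
All of these paths should be embedded in $A\times(0,1)$, disjoint from one another, and disjoint from $G_0$ except at their ends.
\item Thicken these paths to disjoint balls, each meeting $G_0$ in two unknotted arcs.
In each ball, replace the two arcs with a copy of the lock that joins up the four endpoints in the same way.
Call the resulting graph $G$.
\item Let $Y$ be a regular neighbourhood of $G\cup\big(M-F\times(0,1)\big)$, and let $X$ be the closure of $M-Y$.
The \textbf{formula surface} is $S=X\cap Y$.
\end{enumerate}
\end{construction}

Thus each conflicting pair of arcs is locked together twice.
The surface $S$ consists of two copies of $F$, joined by the boundary of a neighbourhood of the connected graph $G$.
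So $S$ is connected and orientable, and it separates $M$ into $X$ and $Y$.
We write
\[
U=\big(F\times(0,1)\big)-G,
\]
and note that $X$ is a deformation retract of $U$.

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then the formula surface vanishes.
\end{lemma}

\begin{proof}
Choose one occurrence from each clause, with no conflicts.
The corresponding arcs form a path $p$ in $G$ from $v_0$ to $v_m$, and also a path $p_0$ in $G_0$.
Each ball from step (3) meets $p$ in at most one string of its lock.
This string is unknotted, so it is isotopic within the ball, fixing its endpoints, to the arc that it replaced.
Hence $p$ is isotopic to $p_0$.
Height increases along $p_0$, so $p_0$ is isotopic to a vertical arc in $F\times[0,1]$.

It follows that $\big(F\times(0,1)\big)-p$ is homeomorphic to $(F-\text{point})\times(0,1)$, which is an open handlebody.
It contains the compact set $S$, so $S$ vanishes by Lemma \ref{lem:equivalent}.
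\end{proof}

For the converse, we show that the two locks on a conflicting pair of arcs force one of the two meridians to die in any relevant free group.
The idea of expressing a disjunction in a free group through commutation goes back to Gurevich (see \cite{Makanin84}).
A recent preprint \cite{Corank26} reduces satisfiability to the existence of free quotients of arbitrary finitely presented groups;
here the equations have to be realised inside a fixed $3$-manifold.

\begin{lemma}\label{lem:no}
If the formula surface vanishes, then the formula is satisfiable.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:equivalent}, $S$ lies in the interior of a handlebody $H\subset M$.
Since $\partial H$ is connected, so is the complement of $H$.
This complement therefore lies on one side of $S$, and the other side lies in $H$.
We cannot have $Y\subset H$, since $Y$ contains the $\pi_1$-injective surface $F\times\{0\}$,
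and $\pi_1(F)$ would then embed in the free group $\pi_1(H)$.
So $X\subset H$.

Let $\Phi$ be the image of $\pi_1(U)\cong\pi_1(X)$ in $\pi_1(H)$; this is a free group.
The image of $\Phi$ in $\pi_1(M)$ lies in the subgroup $\pi_1(F\times[0,1])\cong\pi_1(F)$.
We therefore have homomorphisms
\[
\pi_1(U)\xrightarrow{\ \rho\ }\Phi\xrightarrow{\ \psi\ }\pi_1(F)
\]
whose composition is induced by the projection $U\to F$.
Call an arc of $G$ \textbf{live} if $\rho$ is non-trivial on its meridian.
This makes sense, since the meridian is well-defined up to conjugation and inversion.
It suffices to show that every clause has a live arc, and that no two live arcs conflict.
\begin{itemize}
\item Suppose none of the three arcs for the clause $C_j$ is live.
Delete the interiors of these arcs from $G$.
This leaves two disjoint graphs $G^-$ and $G^+$, containing $v_0$ and $v_m$ respectively.
Let $U'=\big(F\times(0,1)\big)-(G^-\cup G^+)$.
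The group $\pi_1(U')$ is obtained from $\pi_1(U)$ by killing the three meridians, so $\rho$ descends to $\pi_1(U')$.

Let $\Sigma$ be the frontier of a small regular neighbourhood of $(F\times\{0\})\cup G^-$ in the collar.
This is a closed connected orientable surface in $U'$.
It is homologous to $F\times\{0\}$, so the projection $\Sigma\to F$ has degree $\pm1$.
However, the induced map $\pi_1(\Sigma)\to\pi_1(F)$ factors through the free group $\Phi$.
Since $F$ is aspherical, the projection is homotopic to a map that factors through a graph, and so has degree $0$.
This is a contradiction.

\item Suppose $a$ and $b$ are live arcs that conflict, and let $B$ and $B'$ be the two balls in which they are locked together.
Choose points $o\in B-G$ and $o'\in B'-G$, and use $o$ as the basepoint of $U$.
Let $\lambda_a$ be a path in $U$ from $o$ to $o'$ that first runs inside $B$, then follows alongside $a$, and finally runs inside $B'$.
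Define $\lambda_b$ in the same way using $b$.
Consider the following three subgroups of $\Phi$:
\[
D=\rho\big(\pi_1(B-G,o)\big),\qquad
D_a=\rho\big(\lambda_a\,\pi_1(B'-G,o')\,\lambda_a^{-1}\big),\qquad
D_b=\rho\big(\lambda_b\,\pi_1(B'-G,o')\,\lambda_b^{-1}\big).
\]
All three are cyclic, by Lemma \ref{lem:lock}.
Sliding a meridian of $a$ along $\lambda_a$ from $B$ to $B'$ shows that $D$ and $D_a$ both contain its image,
which is non-trivial because $a$ is live.
Likewise, $D$ and $D_b$ have a non-trivial element in common.
By (F2), all three subgroups lie in a single maximal cyclic subgroup $C$ of $\Phi$.

Let $\ell$ be the loop $\lambda_b\lambda_a^{-1}$.
Conjugation by $\rho(\ell)$ takes $D_a$ to $D_b$, so (F2) gives $\rho(\ell)\in C$.
Now, a meridian of $a$ is null-homotopic in the collar, so $\psi$ kills a non-trivial element of the infinite cyclic group $C$.
Since $\pi_1(F)$ is torsion-free, $\psi$ kills all of $C$.
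In particular, $\ell$ is null-homotopic in the collar.
But step (3) of Construction \ref{cons:surface} only changes the graph inside balls,
so step (2) ensures that $\ell$ is homotopic, up to orientation, to the core of $A$.
This core is essential, and we again have a contradiction.
\end{itemize}
Choosing one live arc for each clause now gives a conflict-free choice of occurrences.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $M$ be a closed orientable irreducible $3$-manifold.
\begin{enumerate}[(1)]
\item If $M$ is not Haken, then every orientable surface in $M$ vanishes.
\item If $M$ is Haken, then \scap{vanishing in $M$} (Problem \ref{prbm:vanishing}) is $\NP$-hard.
This remains true if the input surface is required to be connected, separating and central.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), compress the given surface until it is incompressible.
Since $M$ is not Haken, every component is a sphere, and since $M$ is irreducible, these spheres lie inside a ball.
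The surface vanishes by Lemma \ref{lem:equivalent}.

For (2), Lemmas \ref{lem:yes} and \ref{lem:no} show that a formula is satisfiable if and only if its formula surface vanishes.
It remains to produce this surface in polynomial time.
Fix, once and for all, a triangulation of $M$ in which the collar is a subcomplex,
and in which $A\times[0,1]$ is a cycle of three triangulated cubes.
The graph $G$ consists of $3m$ arcs together with $O(m^2)$ copies of one fixed tangle,
each at the end of a thin finger that travels at most once around $A$.
So we can draw $G$, up to isotopy, along the edges of a cubical grid in $A\times[0,1]$ with polynomially many cells.
Triangulate this grid, extend the subdivision over the neighbouring simplices of $M$ by coning, and then subdivide barycentrically.
The set $G\cup\big(M-F\times(0,1)\big)$ is now a full subcomplex.
As explained in section \ref{sec:prelims}, we can read off the frontier of its regular neighbourhood as a central normal surface.
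\end{proof}

\begin{corollary}\label{cor:consequences}
Let $M$ be any closed orientable Haken $3$-manifold.
\begin{enumerate}[(1)]
\item Unless $\mathrm{P}=\NP$, no polynomial-time algorithm approximates the least weight of surfaces in triangulations of $M$ to within any factor,
even one that depends on the size of the input.
\item For any Riemannian metric on $M$, it is $\NP$-hard to decide whether the infimum of area over the isotopy class of a given surface is zero.
\item Unless $\NP=\coNP$, there is no system of polynomial-size, polynomial-time verifiable certificates
for the statement that a surface in $M$ cannot be compressed to nothing.
\end{enumerate}
\end{corollary}

\begin{proof}
A multiplicative approximation distinguishes $\omega(S)=0$ from $\omega(S)>0$, which gives (1).
Parts (2) and (3) follow from Theorem \ref{thm:dichotomy} and Lemma \ref{lem:equivalent}.
\end{proof}

\section{Essential spheres and one-sided incompressible surfaces}\label{sec:essential}

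We now consider surfaces that admit no non-trivial compressions.
In both of our reductions, it is convenient to work with a few expensive edges and to ignore all the others.
So suppose some edges $e$ of a triangulation $\T$ are \textbf{marked} with positive integer \textbf{costs} $c(e)$.
We require that no marked edge lies in the boundary, and that no tetrahedron contains two marked edges.
The cost of a surface is
\[
c(S)=\sum_{e\text{ marked}}c(e)\,|S\cap e|.
\]
The next lemma converts costs into weights.

\begin{lemma}\label{lem:costs}
Let $E$ be the number of edges of $\T$, and put $N=4E+1$.
In time polynomial in $E$ and the largest cost, we can construct a subdivision $\T'$ of $\T$ with the following properties.
\begin{enumerate}[(a)]
\item A surface of weight $w$ in $\T'$ is isotopic to a surface of cost at most $w/N$ in $\T$.
\item A central surface $S$ in $\T$ is isotopic to a central surface in $\T'$ of weight less than $N\big(c(S)+1\big)$,
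which we can compute in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
For each marked edge $e=uv$, choose a tetrahedron $\Delta_e$ containing $e$, and call its other two vertices $z_{-1}$ and $z_0$.
For $i=1,\ldots,Nc(e)$ in turn, add a vertex $z_i$ in the interior of the tetrahedron $uvz_{i-1}z_{i-2}$,
and cone that tetrahedron from $z_i$.
We place each $z_i$ so that its barycentric coordinate at $u$, measured in $\Delta_e$, exceeds $1/2$.

For (a), observe that the $Nc(e)$ paths $uz_iv$ are edge-disjoint.
Given a surface $S'$ of weight $w$, let $p_e$ be the one among them that meets $S'$ least often.
Then $\sum_e Nc(e)\,|S'\cap p_e|\leq w$.
The path $p_e$ and the edge $e$ together bound a triangle, which meets $\partial\Delta_e$ only in $e$.
An isotopy across these triangles takes every $p_e$ to $e$, and takes $S'$ to a surface of cost at most $w/N$.

For (b), position $S$ so that its elementary discs are flat and meet the edges of $\T$ at their midpoints.
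Then $S$ is central in $\T'$ as well, and within $\Delta_e$ all the new vertices lie on the same side of $S$ as $u$.
So $S$ meets each new edge $z_iv$ exactly as often as it meets $e$.
The only other new edges in $\Delta_e$ that it can meet are $z_1z_0$, $z_1z_{-1}$ and $z_2z_0$.
Its weight in $\T'$ is therefore at most $Nc(S)+E+3E$.
\end{proof}

We first treat spheres.
A \textbf{3-sphere with holes} is the complement in $S^3$ of the interiors of finitely many disjoint balls.
A sphere in such a manifold partitions the holes into two sets, and we call it \textbf{essential} if each set contains at least two holes.
Two spheres are isotopic if and only if they induce the same partition.
Indeed, such spheres are homologous up to sign, hence homotopic since the manifold is simply connected,
and hence isotopic by Laudenbach's theorem \cite{Laudenbach73}.

If we ask only for a \emph{surface} that induces a given partition, then minimising the weight is easy:
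the optimum is a minimum cut in the $1$-skeleton between the two sets of boundary components.
We will see that insisting on a sphere makes the problem $\NP$-complete.
The reduction is from the following $\NP$-complete problem \cite{GareyJohnson79}.

\begin{problem}[\scap{3-dimensional matching}]\label{prbm:3DM}
\hspace{2em}
\begin{description}[nosep]
\item[\texttt{INSTANCE:}] Three disjoint sets of $q$ elements each, and $m$ triples, each containing one element from each set.
\item[\texttt{QUESTION:}] Are there $q$ pairwise disjoint triples?
\end{description}
\end{problem}

We write $\mu$ for the largest number of pairwise disjoint triples.
Petrank \cite{Petrank94} showed that for some $\varepsilon>0$, it is $\NP$-hard to distinguish $\mu=q$ from $\mu\leq(1-\varepsilon)q$,
even when every element lies in at most three triples.

\begin{theorem}\label{thm:spheres}
\scap{Least weight} (Problem \ref{prbm:leastWeight}) is $\NP$-complete for essential spheres in $3$-spheres with holes.
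Moreover, there is a constant $\delta>0$ such that it is $\NP$-hard to approximate the least weight of such a sphere to within a factor of $1+\delta$.
\end{theorem}

\begin{proof}
We first prove membership in $\NP$.
We claim that $\omega(S)\leq W$ if and only if there is a (possibly empty) normal surface $\Sigma$ of weight at most $W$,
such that $\Sigma$ is a union of spheres and is homologous to $S$ modulo $2$.
In one direction, we obtain $\Sigma$ by normalising a least-weight sphere isotopic to $S$.
In the other direction, join the components of $\Sigma$ into a single sphere using tubes that miss the $1$-skeleton
(if $\Sigma$ is empty, take a small sphere instead).
This changes neither the weight nor the homology class modulo $2$.
So the resulting sphere induces the same partition as $S$, and is isotopic to $S$.

The normal coordinates of $\Sigma$ form a certificate of polynomial size.
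From these we can compute its weight, its Euler characteristic, and its intersection numbers modulo $2$ with edge paths between the holes.
We can also count its components in polynomial time, using the algorithm of Agol, Hass and Thurston \cite{AgolHassThurston06}.
Every component is a sphere if and only if the Euler characteristic is twice the number of components.
Thus the certificate can be checked in polynomial time.

For hardness, take an instance of Problem \ref{prbm:3DM}.
We may assume that every element lies in some triple.
We build a manifold as follows.
\begin{itemize}
\item Let $G$ be the graph with a root node, a node for each element, and a node for each triple,
in which each triple is joined to the root and to its three elements.
We call the root and the elements \textbf{terminals}; there are $3q+1$ of them.
Embed $G$ in $S^3$.
\item Place a small meridian circle around each arc of $G$, and join these circles into a connected graph $\Lambda$ that is disjoint from $G$.
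\item Remove the interiors of $3q+3$ disjoint small balls, each touching $G\cup\Lambda$ in exactly one point.
There is one \textbf{red} ball touching each terminal, and there are two \textbf{blue} balls touching $\Lambda$.
\end{itemize}
Working in a cubical grid, we can triangulate the resulting manifold in polynomial time so that $G\cup\Lambda$ is a subcomplex.
Let $\T$ be the barycentric subdivision.
Mark the edges in $G$ with cost $1$, and the edges in $\Lambda$ with cost $4m+1$.

Suppose $\Theta$ is a subtree of $G$ that contains all the terminals.
The frontier of a regular neighbourhood of the union of $\Theta$ and the red boundary spheres is a central sphere $S_\Theta$.
It separates the red holes from the blue holes, so it is essential, and its isotopy class does not depend on $\Theta$.
Let $S=S_\Theta$ for any spanning tree $\Theta$, and put $K=4(m-q)$.
\begin{itemize}
\item Suppose $\mu=q$.
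The arcs at $q$ disjoint triples form a tree $\Theta$ containing all the terminals.
The sphere $S_\Theta$ misses $\Lambda$.
It meets $G$ once in each arc at the other $m-q$ triples, and nowhere else.
So $S$ is isotopic to a central sphere of cost $K$.

\item We claim that every sphere $S'$ isotopic to $S$ has cost at least $K+(q-\mu)$.
This is clear if $S'$ meets $\Lambda$, so assume that it does not.
Then $S'$ bounds a ball $B$ in $S^3$ that contains all the terminals and is disjoint from $\Lambda$.
Every cycle in $G$ has linking number $\pm1$ with some circle in $\Lambda$, so no cycle of $G$ lies in $B$.

For each triple $v$, let $j(v)$ be the number of arcs at $v$ that lie entirely in $B$.
These arcs form a forest, so
\[
\sum_{v\,:\,j(v)\geq1}\big(j(v)-1\big)\leq3q.
\]
Writing $n_i$ for the number of triples with $j(v)=i$, we deduce that $3n_4+2n_3\leq3q$.
Two triples with $j(v)=4$ cannot share an element, since they would give a cycle through the root.
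Hence $n_4\leq\mu$.

If $v\notin B$, then $S'$ meets each of the four arcs at $v$.
If $v\in B$, then $S'$ meets $4-j(v)$ of these arcs at least twice each.
So the arcs at $v$ contribute at least $4$ to the cost when $j(v)\leq2$, and at least $2$ when $j(v)=3$.
Altogether,
\[
c(S')\geq4m-4n_4-2n_3\geq4m-3q-n_4\geq K+(q-\mu).
\]
\end{itemize}
Now pass to the subdivision $\T'$ from Lemma \ref{lem:costs}, in which $S$ is still central.
If $\mu=q$, then $\omega(S)<N(K+1)$.
In all cases, $\omega(S)\geq N(K+q-\mu)$.
Taking $W=N(K+1)-1$ therefore gives a polynomial reduction from Problem \ref{prbm:3DM}.

For Petrank's instances we have $K\leq8q$.
The ratio between the least weights in his two cases then exceeds $(K+\varepsilon q)/(K+1)$,
which is at least $1+\varepsilon/9$ once $q$ is large.
\end{proof}

Our last result is the simplest.
It adapts the known connection between maximum cuts and homology with $\Z/2$ coefficients
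\cite{ChambersEricksonNayyeri09,BorradaileMaxwellNayyeri20};
the only new point is to realise every cut within a single isotopy class.

\begin{theorem}\label{thm:oneSided}
\scap{Least weight} (Problem \ref{prbm:leastWeight}) is $\NP$-hard for
connected one-sided $\pi_1$-injective surfaces in closed orientable irreducible $3$-manifolds.
\end{theorem}

\begin{proof}
Given a connected graph $G$ and an integer $K$, it is $\NP$-complete to decide whether
the nodes of $G$ can be $2$-coloured so that at most $K$ arcs are monochromatic \cite{GareyJohnson79}.

Take a disc for each node and a half-twisted band for each arc,
and cap off each boundary circle of the resulting surface with a punctured Klein bottle.
This gives a closed aspherical non-orientable surface $\Sigma\supset G$,
in which a cycle of $G$ reverses orientation if and only if it has odd length.
Let $V$ be the $[-1,1]$-bundle over $\Sigma$ with orientable total space, and let $M$ be the double of $V$.
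Then $M$ is a circle bundle over $\Sigma$, so it is covered by $\mathbb{R}^3$ and is irreducible.
The zero section $\Sigma\subset V$ is one-sided and $\pi_1$-injective in $M$.

Triangulate $\Sigma$ with $G$ as a subcomplex.
Divide the part of $V$ over each triangle into two prisms along the zero section, and subdivide barycentrically.
Doubling gives a triangulation $\T$ of $M$.
Mark the edges in $G$ with cost $1$.
Any section of $V$ that is linear over each triangle of $\Sigma$, and takes small generic values at the vertices,
is a central surface isotopic to $\Sigma$.
\begin{itemize}
\item Suppose we have a $2$-colouring with at most $K$ monochromatic arcs.
The orientations of the node discs give trivialisations of $V$ that disagree across every band.
In these trivialisations, choose a section that is positive at nodes of one colour and negative at nodes of the other.
We can choose its values at the remaining vertices so that it has one zero on each monochromatic arc, and no other zeros on $G$.
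This gives a central surface of cost at most $K$.
\item Conversely, suppose a surface isotopic to $\Sigma$ has cost at most $K$.
Its intersection number modulo $2$ with a cycle of $G$ is the parity of the length of that cycle.
So the arcs that it misses contain no odd cycle, and hence can be properly $2$-coloured.
This leaves at most $K$ monochromatic arcs.
\end{itemize}
Applying Lemma \ref{lem:costs}, and taking $W=N(K+1)-1$, completes the reduction.
\end{proof}

\section{Discussion}\label{sec:discussion}

Our results leave one case of Problem \ref{prbm:leastWeight} untouched:
two-sided incompressible surfaces in irreducible manifolds.
The analogous problem for surfaces with boundary includes finding a least-weight spanning disc for an unknot.
We have not been able to determine the complexity of either problem.
In particular, nothing in this paper implies that unknot recognition is hard.
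Nor do we address the problem, raised in \cite{BurtonHe21}, of deciding whether a triangulation contains any non-trivial normal sphere or disc.

There is an informal reason to expect the remaining case to need new ideas.
Under all three hypotheses, two isotopic surfaces can be made disjoint by cutting and pasting, without increasing their total weight
\cite{FreedmanHassScott83,JacoRubinstein88}.
This exchange behaves like the submodularity of cuts in a graph,
and it obstructs gadgets in which two choices are cheap separately but expensive together.
Each of our reductions escapes it in a different way.
In Theorem \ref{thm:dichotomy}, different sequences of compressions lead to different surfaces.
In Theorem \ref{thm:spheres}, swapping two discs can move a hole to the wrong side of a sphere.
In Theorem \ref{thm:oneSided}, two isotopic surfaces can never be made disjoint.

We also have no upper bound to accompany Theorem \ref{thm:dichotomy}.
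A sequence of compressions that destroys a surface can be taken to have length linear in its genus,
but we have no control over the sizes of the discs involved.
One cannot simply take the smallest disc at each step, because a wrong compression can produce an incompressible surface.
For example, the boundary of a thickened once-punctured copy of $F$ vanishes, but it also compresses to two parallel copies of $F$.
It would be interesting to know whether Problem \ref{prbm:vanishing} lies in $\NP$.

\end{document}
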